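\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Oc}{\mathcal O}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lind}{ld}
\DeclareMathOperator{\linp}{lin}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{quest}[thm]{\bf Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Absolutely Koszul Veronese algebras]
{Absolutely Koszul Veronese algebras and \\ the Backelin-Roos property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

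\begin{abstract}
We determine, over any field, the Veronese subrings of polynomial rings that are absolutely Koszul, and show that they are exactly those with the Backelin-Roos property. This proves a conjecture of Conca, Iyengar, Nguyen and R\"omer. The obstruction depends only on the dimension: for instance, $R^{(c)}$ is not absolutely Koszul whenever $R$ is a standard graded algebra of dimension at least $4$ and $c\ge 5$. We also construct an absolutely Koszul algebra that does not have the Backelin-Roos property.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a standard graded algebra over a field $k$, and let $F$ be the minimal graded free resolution of a finitely generated graded $R$-module $M$. Erasing the entries of degree at least two from the differentials of $F$ produces a complex $\linp^R F$. Herzog and Iyengar \cite{HIy} defined the \emph{linearity defect} of $M$ to be
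\[
\lind_R M=\sup\{i: H_i(\linp^R F)\neq 0\},
\]
and $R$ is called \emph{absolutely Koszul} \cite{IyR} if this number is finite for all $M$. One says that $R$ has the \emph{Backelin-Roos property} if it is the image of a standard graded complete intersection under a Golod morphism. For Koszul algebras it is shown in \cite{HIy} that
\[
\text{Backelin-Roos}\ \Longrightarrow\ \text{absolutely Koszul}\ \Longrightarrow\ \text{good},
\]
where \emph{good}, a term due to Roos \cite{Roos}, means that the Poincar\'e series of all finitely generated graded modules are rational with a common denominator.

This paper is about the Veronese algebras $R^{(c)}=\bigoplus_i R_{ic}$. They are Koszul for every $c$ when $R$ is a polynomial ring \cite{BM}, and for $c\gg 0$ in general \cite{Ba}. Set $S=k[x_1,\dots,x_n]$. Conca, Iyengar, Nguyen and R\"omer \cite[Corollary 5.4]{CINR} established the Backelin-Roos property of $S^{(c)}$ for the pairs $(n,c)$ in (iv) below, when $k$ is algebraically closed of characteristic zero; for $c=2$ they allow any field. They conjectured that there are no other such pairs, and asked if $S^{(c)}$ is nevertheless always absolutely Koszul. Nguyen \cite{Ng} showed, with the aid of computer searches, that in characteristic zero $S^{(c)}$ is not absolutely Koszul for the other pairs with $c\le 5$. He left open all the cases with $c\ge 6$ and $n\ge 4$. Our main result settles the problem.

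\begin{thm}
\label{thm:main}
Let $k$ be any field and $n,c$ positive integers. The following statements are equivalent:
\begin{enumerate}[\quad\rm(i)]
\item $k[x_1,\dots,x_n]^{(c)}$ has the Backelin-Roos property;
\item $k[x_1,\dots,x_n]^{(c)}$ is absolutely Koszul;
\item $R^{(c)}$ is absolutely Koszul for some standard graded $k$-algebra $R$ of Krull dimension $n$;
\item $c=1$; or $n\le 3$; or $n=4$ and $c\le 4$; or $n\le 6$ and $c=2$.
\end{enumerate}
\end{thm}

Nothing is assumed about $R$ in (iii) other than its dimension. So from dimension four on, high Veronese subrings are always Koszul and never absolutely Koszul.

The implication (i)$\Rightarrow$(ii) is the one recalled above, and (ii)$\Rightarrow$(iii) is trivial. We prove (iii)$\Rightarrow$(iv) in Section \ref{sect_negative}, and (iv)$\Rightarrow$(i) in Section \ref{sect_positive}. No machine computation is involved.

The main tool, developed in Section \ref{sect_matrices}, is the periodic complex defined by a square-zero matrix of linear forms. Periodic complexes also underlie Nguyen's criterion \cite[Section 3]{Ng}, which requires Betti splittings of their cycles. The criterion given here asks for exactness in degrees $0$ and $1$ only, and it applies to the quotient of $R$ by any homogeneous ideal. The matrices we use are the classical Clifford factorizations of quadrics; see \cite{BEH}. Their exactness in low degrees is reduced to the connectedness of a graph, in an argument inspired by the work of Bestvina and Brady \cite{BB} on right-angled Artin groups.

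In view of Theorem \ref{thm:main} one may suspect that every absolutely Koszul algebra has the Backelin-Roos property, at least after a field extension. Both \cite{CINR} and \cite{Ng} note that no example to the contrary was known. Section \ref{sect_example} contains one.

\begin{thm}
\label{thm:example}
Over any field $k$ there is an absolutely Koszul algebra $R$, with Hilbert series $1+59z+54z^2$, such that $l\otimes_kR$ does not have the Backelin-Roos property for any field extension $l$ of $k$.
\end{thm}

\section{Square-zero matrices of linear forms}
\label{sect_matrices}

In this section we prove one criterion for the failure of the absolutely Koszul property and one for its validity. We use freely that this property is unaffected by algebraic extensions of $k$; see \cite[Lemma 2.2]{CINR}.

Let $T$ be a standard graded $k$-algebra. A \emph{square-zero matrix} over $T$ is an $r\times r$ matrix $\zeta$, where $r\ge 1$, with entries in $T_1$ and $\zeta^2=0$. For a graded $T$-module $N$, let $H^j(\zeta;N)$ denote the homology of
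\[
N_{j-1}^r\xrightarrow{\ \zeta\ }N_j^r\xrightarrow{\ \zeta\ }N_{j+1}^r\,.
\]

\begin{prop}
\label{prop:criterion}
Let $T\to \overline T$ be a surjection of standard graded $k$-algebras and $\zeta$ a square-zero matrix over $T$. Assume that
\begin{enumerate}[\quad\rm(1)]
\item $H^0(\zeta;\overline T)=0=H^1(\zeta;\overline T)$, and
\item the map $H^j(\zeta;T)\to H^j(\zeta;\overline T)$ is non-zero for some $j$.
\end{enumerate}
Then the module $M=\Coker\bigl(\zeta\colon \overline T(-1)^r\to \overline T^{\,r}\bigr)$ has $\lind_TM=\infty$.
\end{prop}

\begin{proof}
Let $F$ be the minimal graded free resolution of $M$ over $T$. Then $F_0=T^r$, and $F_i$ is generated in degrees at least $i$. Let $L_i\subseteq F_i$ be the free submodule generated by the elements of degree $i$. These modules form a subcomplex $L$ of $F$. The complex $\linp^TF$ is the direct sum of its linear strands, and $L$ is one of them. It thus suffices to prove $H_i(L)\ne 0$ for all $i\ge 1$.

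Let $C$ be the complex with $C_i=T(-i)^r$ for $i\ge 0$ and differential $\zeta$, and let $\pi\colon C\to \overline C=\overline T\otimes_TC$ be the projection. The surjection $H_0(C)\to M$ lifts to a graded morphism $\alpha\colon C\to F$ with $\alpha_0$ the identity. As $C_i$ is generated in degree $i$, the image of $\alpha$ is contained in $L$.

Next we construct, by induction, a graded morphism $\beta\colon L\to \overline C$ with $\beta_0=\pi_0$. Let $g$ be a basis element of $L_i$, where $i\ge 1$. The element $\beta_{i-1}(\partial g)$ lies in $(\overline C_{i-1})_i=\overline T_1^{\,r}$. If $i=1$ it maps to zero in $M$. If $i\ge 2$ it is annihilated by $\zeta$, and $H^1(\zeta;\overline T)=0$. In either case it equals $\zeta h$ for some $h\in k^r=(\overline C_i)_i$, and we set $\beta_i(g)=h$.

The morphisms $\beta\alpha$ and $\pi$ agree on $C_0$. If they agree on $C_{i-1}$, then their values on a basis element of $C_i$ are vectors in $k^r$ with the same image under $\zeta$. These are equal because $H^0(\zeta;\overline T)=0$. Hence $\beta\alpha=\pi$, so $H_i(\pi)$ factors through $H_i(L)$. For $i\ge 1$, the component of $H_i(\pi)$ of degree $i+j$ is the map in (2). Therefore $H_i(L)\neq 0$.
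\end{proof}

Condition (2) will be obtained from the following observation.

\begin{lem}
\label{lem:euler}
Let $\zeta$ be a square-zero matrix over $T$. If the $h$-polynomial of $T$ satisfies $h_T(-1)\ne 0$, then $H^j(\zeta;T)\ne 0$ for some $j$.
\end{lem}

\begin{proof}
Otherwise $N=\Coker\zeta$ sits in an exact sequence $0\to N(-1)\to T^r\to N\to 0$. This gives the equality of Hilbert series $rH_T(z)=(1+z)H_N(z)$. Since $H_N$ has no pole at $-1$, one gets $h_T(-1)=0$.
\end{proof}

For $r=1$, the hypothesis of the next result says that the maximal ideal has a Conca generator, and the conclusion is due to Avramov, Iyengar and \c{S}ega \cite{AIS}. The extension to matrices is an analogue of the coherence criterion of Jaikin-Zapirain and Linton \cite{JL} for group algebras of dimension two.

\begin{prop}
\label{prop:short}
Let $R$ be a standard graded $k$-algebra with $R_3=0$. If there is a square-zero matrix $\zeta$ over $R$ with $\zeta R_1^r=R_2^r$, then $R$ is Koszul and absolutely Koszul.
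\end{prop}

\begin{proof}
Call a finitely generated graded module $N$ \emph{short} if it is generated in a single degree $d$ and $N_{d+2}=0$. In that case set $\varphi(N)=\dim_kH^{d+1}(\zeta;N)$. The kernel $\Omega$ of $R\otimes_kN_d\to N$ is concentrated in degrees $d+1$ and $d+2$. Hence
\[
\Omega=N'\oplus k(-d-2)^{a},
\]
where $N'=R\,\Omega_{d+1}$ is short and $a\ge 0$. In the exact sequence
\[
H^{d+1}(\zeta;N)\to H^{d+2}(\zeta;\Omega)\to H^{d+2}(\zeta;R\otimes_kN_d)
\]
the last term is zero by hypothesis. Thus $\varphi(N)\ge \varphi(N')+ra$. Iteration yields short modules $N',N'',\dots$ and non-negative integers $a,a',\dots$ whose sum is at most $\varphi(N)/r$.

As $\varphi(k)=0$, all these integers vanish for $N=k$, so $R$ is Koszul. For a general short module $N$ they vanish eventually, so $N^{(i)}$ has a linear resolution for $i\gg 0$. The $i$th syzygy of $N$ is the direct sum of $N^{(i)}$ and shifts of syzygies of $k$. It is therefore a direct sum of modules with linear resolutions, and $\lind_RN\le i$.

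Finally, the first syzygy $K$ of any finitely generated graded module is annihilated by $\mm^2$, where $\mm=R_{\ge 1}$. If $U_d$ is a complement of $(\mm K)_d$ in $K_d$, then $K$ is the direct sum of the short modules $U_d\oplus R_1U_d$. Hence $\lind_RK$ is finite.
\end{proof}

\section{Veronese algebras that are not absolutely Koszul}
\label{sect_negative}

This section is devoted to the implication (iii)$\Rightarrow$(iv) of Theorem \ref{thm:main}. We first build a suitable square-zero matrix over $S^{(c)}$, where $S=k[x_1,\dots,x_n]$ and $c\ge 2$, and then transport it to an arbitrary algebra of dimension $n$.

\subsection*{Systems of centers}
A monomial of degree $c$ is \emph{pure} if it is a power of a variable, and \emph{mixed} otherwise.

\begin{defn}
\label{def:centers}
Let $v_1,\dots,v_s$ be distinct mixed monomials. We say that $v_i$ \emph{reaches} a mixed monomial $w$ if all exponents of $v_iw$ are less than $c$, and none of $v_1,\dots,v_{i-1}$ divides $v_iw$. The sequence $v_1,\dots,v_s$ is a \emph{system of centers} if
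\begin{enumerate}[\quad\rm(a)]
\item each $v_i^2$ is divisible by a pure monomial or by some $v_j$ with $j<i$;
\item each mixed monomial $w\ne v_1$ is reached by some $v_i$.
\end{enumerate}
\end{defn}

Note that if $v_i$ reaches $v_j$ then $i<j$: the definition excludes $j<i$, and (a) excludes $j=i$. For $c=2$, the centers below are the three variables singled out in the proof of \cite[Corollary 5.6]{CINR}.

\begin{lem}
\label{lem:centers}
Set $m=6$ if $c=2$, $m=5$ if $c=3$, and $m=4$ if $c\ge 4$. When $n\ge m$ there is a system of centers involving only $x_1,\dots,x_m$, with $v_1\in k[x_1,x_2]$.
\end{lem}

\begin{proof}
For $c=2$ take $x_1x_2,\ x_3x_4,\ x_5x_6$. Condition (a) is clear. A mixed monomial $w\ne v_1$ is coprime to at least one center, and the first such center reaches it.

Let $c\ge 3$. Set $a=\lceil c/2\rceil$ and $b=\lfloor c/2\rfloor$, and take
\[
v_1=x_1^ax_2^b\quad\text{and}\quad v_2=x_3^ax_4^b\,.
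\]
Both satisfy (a). A mixed monomial $w$ that is divisible by neither $x_1^b$ nor $x_2^a$ is reached by $v_1$. One that is divisible by neither $x_3^b$ nor $x_4^a$ is reached by $v_2$, unless $w=v_1$. The monomials that remain are
\begin{align*}
&x_i^bx_j^b\quad (i\in\{1,2\},\ j\in\{3,4\}) &&\text{if $c=2b$},\\
&x_1^bx_3^bx_l\quad (1\le l\le n),\quad x_1^bx_4^{b+1},\quad x_2^{b+1}x_3^b &&\text{if $c=2b+1$}.
\end{align*}
We add centers that reach them.

When $c=2b\ge 4$ take $v_3=x_1^{b-1}x_2^{b-1}x_3x_4$. Its square is divisible by $v_1$. The exponents of $v_3x_i^bx_j^b$ are at most $2b-1$. One of the first two is $b-1$ and one of the next two is $1$, so neither $v_1$ nor $v_2$ divides this product.

When $c=2b+1\ge 5$ take $v_3=x_1x_4^{2b}$ and $v_4=x_2^{2b}x_3$, and use the products below.
\[
\begin{array}{|c|l|l|}
\hline
v_i & w & v_iw\\
\hline
v_3 & x_1^bx_3^bx_l\quad(l\ne 3,4) & x_1^{b+1}x_3^bx_4^{2b}x_l\\
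v_3 & x_2^{b+1}x_3^b & x_1x_2^{b+1}x_3^bx_4^{2b}\\
v_4 & x_1^bx_3^{b+1} & x_1^bx_2^{2b}x_3^{b+2}\\
v_4 & x_1^bx_3^bx_4 & x_1^bx_2^{2b}x_3^{b+1}x_4\\
v_4 & x_1^bx_4^{b+1} & x_1^bx_2^{2b}x_3x_4^{b+1}\\
\hline
\end{array}
\]
When $c=3$ take $v_3=x_2x_5^2$ and $v_4=x_4^2x_5$, and use the following ones.
\[
\begin{array}{|c|l|l|}
\hline
v_i & w & v_iw\\
\hline
v_3 & x_1x_3x_l\quad(l\ne 1,5) & x_1x_2x_3x_5^2x_l\\
v_3 & x_1x_4^2 & x_1x_2x_4^2x_5^2\\
v_4 & x_1^2x_3 & x_1^2x_3x_4^2x_5\\
v_4 & x_1x_3x_5 & x_1x_3x_4^2x_5^2\\
v_4 & x_2^2x_3 & x_2^2x_3x_4^2x_5\\
\hline
\end{array}
\]
In both cases $v_3^2$ and $v_4^2$ are divisible by pure monomials. In every row the product has all exponents less than $c$ and is not divisible by an earlier center; for the first table this uses $b\ge 2$.
\end{proof}

\begin{rem}
\label{rem:standard}
Given mixed monomials $v_1,\dots,v_s$, order the monomials of degree $c$ so that the pure ones come first, then $v_1<\dots<v_s$, and then all others. The \emph{standard factorization} of a monomial $u$ of degree $2c$ is $u=vw$, where $v$ is the smallest monomial of degree $c$ dividing $u$. We regard a factorization as an unordered pair. The following facts are immediate.
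\begin{enumerate}[\quad\rm(1)]
\item Every factorization with a pure factor is standard.
\item If $v_i$ reaches $w$, then the factorization $v_i\cdot w$ is standard.
\item If (a) holds, then $v_i\cdot v_i$ is not standard.
\end{enumerate}
\end{rem}

\begin{prop}
\label{prop:matrix}
Assume that $k$ is infinite and $n\ge m$, with $m$ as in Lemma \ref{lem:centers}. There is a square-zero matrix $\zeta$ over $S^{(c)}$, involving only $x_1,\dots,x_m$, such that
\begin{enumerate}[\quad\rm(1)]
\item the kernel of $\zeta\colon S_c^r\to S_{2c}^r$ has dimension $r$;
\item the map $\zeta\colon S_{c-e}^r\to S_{2c-e}^r$ is injective for each $e\ge 1$.
\end{enumerate}
\end{prop}

\begin{proof}
Take the centers from Lemma \ref{lem:centers}. List the monomials of degree $c$ as $w_1<\dots<w_N$, in the order of Remark \ref{rem:standard}, and give $w_j$ the weight $\omega(w_j)=-2\cdot 3^{N-j}$. The standard factorization of a monomial of degree $2c$ is then its unique factorization of least total weight. Let $v_i^2=v_i'v_i''$ be the standard factorization. By Remark \ref{rem:standard}(3),
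\[
d_i=\omega(v_i)-\tfrac12\bigl(\omega(v_i')+\omega(v_i'')\bigr)
\]
is a positive integer.

Fix $\tau\in k\setminus\{0\}$. Set $\widehat w=\tau^{\omega(w)}w$ for $w$ of degree $c$. For $u$ of degree $2c$ with standard factorization $vw$, set $\widehat u=\widehat v\,\widehat w$. These elements form bases of $S_c$ and $S_{2c}$. Any other factorization $u=v'w'$ gives $\widehat{v'}\,\widehat{w'}=\tau^p\widehat u$ with $p>0$.

Let $\Lambda$ be the exterior algebra on $2s$ generators and $r=\dim_k\Lambda$. Write $\varepsilon_l$ for multiplication by the $l$th generator and $\iota_l$ for the corresponding contraction. For elements $a_l,b_l$ of $S$ one has
\[
\Bigl(\sum_l (a_l\varepsilon_l+b_l\iota_l)\Bigr)^2=\sum_la_lb_l\,.
\]
In particular $\gamma_i=\varepsilon_i+\iota_i$ is invertible. Define
\[
\zeta_\tau=\sum_{i=1}^s\Bigl(\widehat{v_i}\,\gamma_i+\tau^{d_i}\,\widehat{v_i'}\,\varepsilon_{s+i}-\tau^{d_i}\,\widehat{v_i''}\,\iota_{s+i}\Bigr).
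\]
It involves only $x_1,\dots,x_m$, and $\zeta_\tau^2=\sum_i\bigl(\widehat{v_i}^{\,2}-\tau^{2d_i}\widehat{v_i'}\widehat{v_i''}\bigr)=0$.

In the bases above, the matrix of $\zeta_\tau\colon S_c\otimes\Lambda\to S_{2c}\otimes\Lambda$ has entries that are polynomials in $\tau$. Setting $\tau=0$ in it leaves only the terms $\widehat{v_i}\gamma_i$, and only the standard factorizations. So a vector $(f_w)_w$, with $f_w\in\Lambda$, in the kernel of the specialized matrix satisfies
\begin{align*}
\gamma_if_{v_j}+\gamma_jf_{v_i}&=0 &&\text{if $i\ne j$ and $v_i\cdot v_j$ is standard},\\
\gamma_if_w&=0 &&\text{if $w$ is not a center and $v_i\cdot w$ is standard}.
\end{align*}
Suppose $f_{v_1}=0$. For $j\ge 2$ the center $v_j$ is reached by some $v_i$ with $i<j$, so the first equations give $f_{v_j}=0$ by induction on $j$. By (b) and Remark \ref{rem:standard}, the second equations give $f_w=0$ for all other $w$. Thus the kernel of the specialized matrix has dimension at most $r$. The same bound then holds for $\zeta_\tau$, for all but finitely many $\tau$.

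The coefficient $\Gamma$ of the monomial $v_1$ in $\zeta_\tau$ is $\tau^{\omega(v_1)}$ times a matrix that is polynomial in $\tau$ and equals $\gamma_1$ at $\tau=0$. So $\Gamma$ is invertible for all but finitely many $\tau$. Choose $\tau$ outside both finite sets and put $\zeta=\zeta_\tau$. Then $\zeta\Lambda$ has dimension $r$, and hence is the whole kernel of $\zeta$ on $S_c\otimes\Lambda$. This proves (1).

For (2), let $f\in S_{c-e}\otimes\Lambda$ satisfy $\zeta f=0$. Then $x_3^ef=\zeta h$ for some $h\in \Lambda$. Since $x_3$ does not divide $v_1$, comparing coefficients of $v_1$ yields $\Gamma h=0$. Therefore $h=0$ and $f=0$.
\end{proof}

\subsection*{Arbitrary graded algebras}
The pairs $(n,c)$ in the next statement are precisely those that violate Theorem \ref{thm:main}(iv).

\begin{thm}
\label{thm:negative}
Let $R$ be a standard graded $k$-algebra of dimension $n$. Then $R^{(c)}$ is not absolutely Koszul in the following cases:
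\begin{enumerate}[\quad\rm(1)]
\item $c=2$ and $n\ge 7$;
\item $c\in\{3,4\}$ and $n\ge 5$;
\item $c\ge 5$ and $n\ge 4$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $k$ is algebraically closed. Choose a homogeneous prime $\pp$ such that $A=R/\pp$ has dimension $n$, and set $X=\Proj A$. We shall apply Proposition \ref{prop:criterion} to the surjection $R^{(c)}\to A^{(c)}$.

\medskip

\emph{Step 1: a Noether normalization.} A general hyperplane section of an integral projective scheme of dimension at least two is integral, in every characteristic; this is Bertini's theorem \cite[Th\'eor\`eme 6.3]{J}. Hence, for general $x_1,\dots,x_n$ in $R_1$, the schemes $X\cap V(x_i,\dots,x_n)$ are integral of codimension $n-i+1$ in $X$ for $3\le i\le n$. In particular $C=X\cap V(x_3,\dots,x_n)$ is an integral curve, and it is locally defined in $X$ by a regular sequence. Moreover $x_1$ and $x_2$ have no common zero on $C$. So $S=k[x_1,\dots,x_n]$ is a polynomial subring of $R$, and the induced map $S\to A$ is injective and finite. Let $\zeta$ be the matrix given by Proposition \ref{prop:matrix}.

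\medskip

\emph{Step 2: degeneration to the normal cone of $C$.} Let $\Ic\subseteq\Oc_X$ be the ideal sheaf of $C$. View $A_d$ as a subspace of $H^0(X,\Oc_X(d))$ and set
\[
F^jA_d=A_d\cap H^0(X,\Ic^j(d))\,.
\]
By Krull's intersection theorem, $F^jA_d=0$ for $j\gg0$. The associated graded space $\gr A$ is an $S$-module, on which $x_1,x_2$ preserve $j$ and $x_3,\dots,x_n$ raise it by one. Because $C$ is locally defined by a regular sequence,
\[
(\Ic^j/\Ic^{j+1})(d)\cong \Oc_C(d-j)\otimes_kk[x_3,\dots,x_n]_j\,.
\]
Therefore $\gr A$ is a graded $S$-submodule of
\[
G=D\otimes_kk[x_3,\dots,x_n],\quad\text{where}\quad D=\bigoplus_{d\in\mathbb Z}H^0(C,\Oc_C(d))\,.
\]
The direct image of $\Oc_C$ under the finite map $(x_1:x_2)\colon C\to\mathbb P^1$ is a direct sum of line bundles, so $D$ is a finite free $k[x_1,x_2]$-module. As $C$ is integral, $D_0=k$ and $D_d=0$ for $d<0$. Consequently
\[
G\cong S\oplus\bigoplus_lS(-e_l)\quad\text{with all $e_l\ge 1$}.
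\]
By Proposition \ref{prop:matrix} the kernel of $\zeta$ on $G_c^r$ has dimension $r$. Its kernel on $(\gr A)_c^r$ thus has dimension at most $r$.

\medskip

\emph{Step 3: exactness in degrees $0$ and $1$.} For $\sigma\in k\setminus\{0\}$ let $\zeta^\sigma$ be the image of $\zeta$ under the automorphism of $S$ that fixes $x_1,x_2$ and sends $x_i$ to $\sigma^{-1}x_i$ for $i\ge 3$. This is again a square-zero matrix over $S^{(c)}$. It is injective on $k^r$, by Proposition \ref{prop:matrix}(2) with $e=c$.

Choose splittings of the filtrations of $A_c$ and $A_{2c}$, and let $\theta_\sigma$ act on the $j$th summands as multiplication by $\sigma^j$. A monomial of degree $p$ in $x_3,\dots,x_n$ maps $F^j$ into $F^{j+p}$. So the map
\[
\theta_\sigma\,\zeta^\sigma\,\theta_\sigma^{-1}\colon A_c^r\to A_{2c}^r
\]
depends polynomially on $\sigma$, and its value at $\sigma=0$ is the map $\zeta\colon(\gr A)_c^r\to(\gr A)_{2c}^r$. By Step 2, there is a $\sigma\ne0$ such that the kernel of $\eta=\zeta^\sigma$ on $A_c^r$ has dimension at most $r$. That kernel contains the $r$-dimensional space $\eta k^r$. We conclude that
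\[
H^0(\eta;A^{(c)})=0=H^1(\eta;A^{(c)})\,.
\]

\medskip

\emph{Step 4: failure of exactness.} Let $n_0$ be $7$, $5$ or $4$ in cases (1), (2) and (3) respectively. Set $S'=k[x_1,\dots,x_{n_0}]$ and $T'=(S')^{(c)}$. Since $n_0\ge m$, the matrix $\eta$ has entries in $T'_1$. The $h$-polynomials of these rings are recorded in \cite[Lemma 5.7]{CINR}. They give $h_{T'}(-1)=8,\,11,\,56$ for $c=2,\,3,\,4$, and
\[
h_{T'}(-1)=\tfrac13(c-4)(c^2+4c-6)>0\quad\text{for $c\ge 5$}.
\]
By Lemma \ref{lem:euler}, $H^j(\eta;T')\ne 0$ for some $j$.

A regular ring containing a field is a direct summand of each of its module-finite extension rings, by a theorem of Hochster \cite{Ho}. Hence $S\to A$ has an $S$-linear retraction, and the component of degree zero of this map is a graded retraction. As $S'\to S$ is also split, $T'$ is a direct summand of $A^{(c)}$ as a graded $T'$-module. The composition
\[
H^j(\eta;T')\to H^j(\eta;R^{(c)})\to H^j(\eta;A^{(c)})
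\]
is therefore injective, and so the second map is non-zero. Proposition \ref{prop:criterion} now provides an $R^{(c)}$-module of infinite linearity defect.
\end{proof}

\section{Veronese algebras with the Backelin-Roos property}
\label{sect_positive}

Here we prove (iv)$\Rightarrow$(i) over an arbitrary field. The general position arguments of \cite{CINR} are replaced by explicit Gr\"obner bases, following the approach taken there for $c=2$.

\begin{lem}
\label{lem:chordal}
Let $I$ be a homogeneous ideal in a polynomial ring $P$ with a term order. Let $J\subseteq\ini(I)$ be generated by quadratic monomials, and let $\mathcal G$ be the graph on the variables whose edges are the square-free quadratic monomials outside $J$. Assume that
\begin{enumerate}[\quad\rm(1)]
\item $P/J$ and $P/I$ have the same Hilbert series;
\item $\mathcal G$ can be made chordal by adding pairwise disjoint edges that avoid the variables whose squares lie in $J$.
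\end{enumerate}
Then $P/I$ has the Backelin-Roos property.
\end{lem}

\begin{proof}
By (1) one has $\ini(I)=J=U+V$, where $U$ is generated by the squares in $J$ and the added edges, and $V$ by the non-edges of the chordal graph. The generators of $U$ are pairwise coprime, and $V$ has a $2$-linear resolution by Fr\"oberg's theorem \cite{F}. According to \cite[Lemma 5.5]{CINR}, if $\ini(I)$ is the sum of a quadratic monomial complete intersection and a monomial ideal with a $2$-linear resolution, then $P/I$ is Koszul and has the Backelin-Roos property.
\end{proof}

\begin{thm}
\label{thm:positive}
Let $k$ be any field and $S=k[x_1,\dots,x_n]$. If $(n,c)$ satisfies Theorem \ref{thm:main}{\rm(iv)}, then $S^{(c)}$ has the Backelin-Roos property.
\end{thm}

\begin{proof}
If $n=1$ or $c=1$ then $S^{(c)}$ is a polynomial ring, and the case $c=2$ is \cite[Corollary 5.6]{CINR}. So let $c\ge 3$. Write $S^{(c)}=P/I$, where the variables of $P$ correspond to the monomials of degree $c$. Given a term order, call a quadratic monomial of $P$ \emph{standard} if it is the smallest one with its image in $S$. The other quadratic monomials generate an ideal $J\subseteq \ini(I)$, to which we apply Lemma \ref{lem:chordal}.

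\bigskip

\emph{The case $n=3$.} Let $p_{\alpha,i}$ be the variable corresponding to $x_1^\alpha x_2^ix_3^{c-\alpha-i}$. Set $\lambda_\alpha=p_{\alpha,0}$ and $\rho_\alpha=p_{\alpha,c-\alpha}$, and call the remaining variables \emph{interior}. Compare monomials of the same degree successively by the weights $\alpha^2$, $-\alpha i$ and $-i^2$, and break ties by any term order.

The first weight forces a standard monomial to have the form $p_{\alpha,i}p_{\alpha,j}$ or $p_{\alpha,i}p_{\alpha+1,j}$. Since the image determines $i+j$, the third weight makes $|i-j|$ maximal in the former case, and the second weight makes $j$ maximal in the latter. Thus the standard monomials are
\[
\lambda_\alpha p_{\alpha,j},\qquad \rho_\alpha p_{\alpha,j},\qquad \lambda_\alpha p_{\alpha+1,j},\qquad \rho_{\alpha+1}p_{\alpha,j}\,.
\]
Rename $\rho_0,\lambda_0,\rho_1,\lambda_1,\dots,\rho_{c-1},\lambda_{c-1},\rho_c$ as $b_0,\dots,b_{2c}$; note that $\lambda_c=\rho_c$. The list above shows the following.
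\begin{itemize}
\item The squares in $J$ are those of the interior variables.
\item For $i\ne j$, the vertices $b_i,b_j$ are adjacent exactly when $|i-j|\le 2$.
\item An interior variable $p_{\alpha,i}$ has neighbors $b_{2\alpha-1},b_{2\alpha},b_{2\alpha+1},b_{2\alpha+2}$, the first being omitted if $\alpha=0$.
\end{itemize}
The $b_j$ span a strip of $2c-1$ triangles. There are $c-1$ interior variables with $\alpha=0$, and $\binom{c-1}2$ with $1\le\alpha\le c-2$. A monomial outside $J$ contains at most one interior variable, so
\[
(1-z)^3H_{P/J}(z)=1+(2c-2)z+(c-1)z+\binom{c-1}{2}z(1+z)\,.
\]
This equals $1+\bigl(\binom{c+2}2-3\bigr)z+\binom{c-1}2z^2$, the $h$-polynomial of $S^{(c)}$.

Now add the pairwise disjoint edges $b_{2\alpha-1}b_{2\alpha+2}$ for $1\le\alpha\le c-2$. The neighbors of each interior variable then form a clique. For each $j$, so do those of $b_{j+1},b_{j+2},b_{j+3}$ that are adjacent to $b_j$. Hence the interior variables followed by $b_0,b_1,\dots,b_{2c}$ form a perfect elimination ordering, and the new graph is chordal.

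\bigskip

In the remaining cases we use the reverse lexicographic order for an ordering of the variables as in Remark \ref{rem:standard}. The standard monomials are then the standard factorizations, and those with a pure factor are all standard. The others correspond to the monomials $u$ of degree $2c$ with all exponents less than $c$. Let $\mathcal G'$ be the subgraph of $\mathcal G$ on the mixed monomials. If $J$ contains the squares of all mixed monomials, then $(1-z)^nH_{P/J}(z)$ is the polynomial that counts the cliques of $\mathcal G'$ by size. It then suffices to check that this is the $h$-polynomial of $S^{(c)}$, and that $\mathcal G'$, and hence $\mathcal G$, is chordal.

\bigskip

\emph{The case $n=2$.} There are no monomials $u$ as above. So $\mathcal G'$ has $c-1$ vertices and no edges, and the $h$-polynomial is $1+(c-1)z$.

\bigskip

\emph{The case $n=4$ and $c=3$.} The $h$-polynomial is $1+16z+10z^2$. Take $v_1=x_1^2x_2$, $v_2=x_3^2x_4$ and $v_3=x_2x_4^2$. The standard factorizations of the ten monomials $u$ are
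\begin{gather*}
v_1\cdot\{v_2,\ v_3,\ x_2x_3^2,\ x_2x_3x_4,\ x_3x_4^2\},\\
v_2\cdot\{x_1^2x_4,\ x_2^2x_4,\ x_1x_2^2,\ x_1x_2x_4\},\qquad v_3\cdot x_1x_2x_3\,.
\end{gather*}
None is a square, and $\mathcal G'$ is a forest with $16$ vertices and $10$ edges.

\bigskip

\emph{The case $n=4$ and $c=4$.} The $h$-polynomial is $1+31z+31z^2+z^3$. Take the centers $v_1=x_1^2x_2^2$, $v_2=x_3^2x_4^2$ and $v_3=x_1x_2x_3x_4$ from Lemma \ref{lem:centers}. There are $31$ monomials $u$. Each one either involves all four variables, or involves three with exponents at least two. So each is divisible by a center, and its standard factorization contains one. By Remark \ref{rem:standard}(3), none of these factorizations is a square. Thus $\mathcal G'$ has $31$ vertices and $31$ edges. It is connected by Definition \ref{def:centers}(b), and so has exactly one cycle. That cycle is the triangle $v_1v_2v_3$, because $v_1$ reaches $v_2$ and $v_3$, and $v_2$ reaches $v_3$. Hence $\mathcal G'$ is chordal, with the required number of cliques.
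\end{proof}

Theorems \ref{thm:negative} and \ref{thm:positive} complete the proof of Theorem \ref{thm:main}.

\section{An absolutely Koszul algebra without the Backelin-Roos property}
\label{sect_example}

In this section we prove Theorem \ref{thm:example}. The idea is that Proposition \ref{prop:short} accepts arbitrary matrices, whereas the Backelin-Roos property involves the Ext algebra of a complete intersection, in which squares of elements of degree one are central. We separate the two by a system of linear equations.

Let $s,t,y_1,y_2,y_3$ be non-commuting letters. Consider the following nine equations in the nine unknowns $c_0,c_1,c_2,d_i,e_i$, where $i=1,2,3$:
\begin{equation}
\label{eq:system}
y_ic_0-sd_i=0,\qquad y_ic_1-se_i-td_i=0,\qquad y_ic_2-te_i=0\,.
\end{equation}

\begin{lem}
\label{lem:system}
The system \eqref{eq:system} has the following properties.
\begin{enumerate}[\quad\rm(1)]
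\item If $k$ has at least three elements, there are $3\times3$ matrices $s,t,y_i$ over $k$ for which it has no non-zero solution with $c_j,d_i,e_i\in k^3$.
\item If $s,t,y_i$ lie in a ring in which $s^2$, $st+ts$ and $t^2$ are central, then
\[
c_0=s^2,\quad c_1=st+ts,\quad c_2=t^2,\quad d_i=sy_i,\quad e_i=ty_i
\]
is a solution.
\end{enumerate}
\end{lem}

\begin{proof}
Part (2) is checked by substitution. For (1), let $s$ be the identity, $t$ a diagonal matrix with distinct diagonal entries, and $y_1,y_2,y_3$ the three cyclic permutation matrices. The first two equations give $d_i=y_ic_0$ and $e_i=y_ic_1-ty_ic_0$. The third one then reads
\[
c_2-t_ic_1+t_i^2c_0=0,\quad\text{where $t_i=y_i^{-1}ty_i$}.
\]
The $t_i$ are diagonal, and in each position their three entries are distinct. So in each coordinate this is a Vandermonde system, and all unknowns vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
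Rename $s,t,y_1,y_2,y_3$ as $\xi_1,\dots,\xi_5$. Let
\[
\Phi(\xi)=\sum_{i=1}^5\Phi_i\xi_i
\]
be the block diagonal matrix made of six copies of the coefficient matrix of \eqref{eq:system}. Each $\Phi_i$ is a $54\times54$ matrix over $k$. Let $U$, $W$ and $Z$ be vector spaces with bases $u_1,\dots,u_5$ and $w_1,\dots,w_{54}$ and $z_1,\dots,z_{54}$. Define a commutative graded algebra $R$ by $R_0=k$, $R_1=U\oplus W$, $R_2=Z$, $R_{\ge 3}=0$, and
\[
U^2=0=W^2,\qquad u_iw_p=\sum_q(\Phi_i)_{pq}z_q\,.
\]
The construction commutes with field extensions. The Backelin-Roos property is preserved by field extensions, and the absolutely Koszul property descends along algebraic ones. So for both assertions we may assume that $k$ is algebraically closed.

\medskip

\emph{The ring $R$ is absolutely Koszul.} Let $\Gamma_1,\dots,\Gamma_5$ be the matrices in Lemma \ref{lem:system}(1), so that $\sum_i\Phi_i\otimes\Gamma_i$ is invertible. Set $\zeta=\sum_iu_i\Gamma_i^{\mathsf T}$. Then $\zeta^2=0$ because $U^2=0$. The matrix of $\zeta\colon W^{\oplus3}\to Z^{\oplus 3}$ is the transpose of $\sum_i\Phi_i\otimes\Gamma_i$, so this map is bijective. It follows that $R$ is standard graded. By Proposition \ref{prop:short} it is Koszul and absolutely Koszul.

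\medskip

\emph{The ring $R$ does not have the Backelin-Roos property.} Suppose it does. By \cite[Remark 3.1 and Lemma 3.5]{CINR} there is then a surjection $Q\to R$, with $Q$ an artinian complete intersection of quadrics $q_1,\dots,q_{59}$ and $Q_1=R_1$, such that
\begin{equation}
\label{eq:golod}
\Tor_j^Q(R,k)_{j+2}=0\quad\text{for all $j$}.
\end{equation}
The algebra $E=\Ext_Q(k,k)$ is generated by $E_1=R_1^*$. It is free of rank $2^{59}$ over a central polynomial subring $B=k[\chi_1,\dots,\chi_{59}]$, and
\[
y^2=\sum_iq_i(y)\chi_i\quad\text{for $y\in E_1$};
\]
see \cite{Sj}. As $Q$ is artinian, $y^2$ is a non-zero element of $B$ whenever $y\ne0$.

The minimal resolution of $k$ over $Q$ is the Priddy complex \cite{P}, with terms $Q\otimes_kE_j^*$. Since $R_3=0$, the space in \eqref{eq:golod} is the cokernel of its differential $R_1\otimes E_{j+1}^*\to R_2\otimes E_j^*$. Dualizing, \eqref{eq:golod} says that the $B$-linear map
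\[
\delta\colon R_2^*\otimes E\to R_1^*\otimes E,\qquad
\delta(\psi\otimes g)=\sum_{x}\psi(x\cdot-)\otimes x^*g\,,
\]
is injective. Here $x$ runs through the basis $u_1,\dots,u_5,w_1,\dots,w_{54}$ of $R_1$, and $x^*$ through the dual basis. Corresponding to $R_1^*=W^*\oplus U^*$, the map $\delta$ has two components
\[
\delta_W\colon E^{54}\to E^{54}\quad\text{and}\quad\delta_U\colon E^{54}\to E^{5}.
\]
By the definition of the product in $R$, the map $\delta_W$ is left multiplication by $\Phi(u_1^*,\dots,u_5^*)$.

Lemma \ref{lem:system}(2) applies in $E$. It yields an element in the kernel of each of the six blocks of $\delta_W$, with one entry equal to $(u_1^*)^2$. That entry is a non-zero element of $B$, and so a non-zerodivisor in $E$. Taking right multiples of these six elements, we see that the kernel of $\delta_W$ has rank at least $6\cdot2^{59}$ over $B$. The target of $\delta_U$ has rank $5\cdot2^{59}$. Hence the kernels of $\delta_W$ and $\delta_U$ meet non-trivially, which contradicts the injectivity of $\delta$.
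\end{proof}

Thus the first of the two implications displayed in the introduction is strict. Our methods do not decide whether the second one is, and in particular they leave open the following

\begin{quest}
Can $k[x_1,\dots,x_n]^{(c)}$ be good in the sense of Roos for a pair $(n,c)$ that violates Theorem \ref{thm:main}{\rm(iv)}?
\end{quest}

\end{document}
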